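\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=\upshape(\roman*)}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\oP}{\overline{\mathfrak{P}}}
\newcommand{\oT}{\overline{T}}
\newcommand{\uT}{\underline{T}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
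\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extremal solutions and comparison for non-local HJB equations]{Extremal viscosity solutions and the comparison principle for Hamilton--Jacobi--Bellman equations associated with sublinear L\'evy-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integro-differential equation
\begin{align*}
\partial_t u(t,x)-\sup_{\alpha\in I}\bigg(&b_\alpha(x)\cdot\nabla u(t,x)+\frac12\tr\big(Q_\alpha(x)\nabla^2u(t,x)\big)\\
&+\int_{y\neq0}\big(u(t,x+y)-u(t,x)-\nabla u(t,x)\cdot h(y)\big)\,\nu_\alpha(x,dy)\bigg)=0
\end{align*}
for L\'evy triplets which are merely continuous in $x$ and locally tight at infinity. K\"uhn showed that the associated sublinear Markov semigroups give viscosity solutions, provided that they are continuous in $(t,x)$. We find stochastic representations of the largest subsolution and of the smallest supersolution. They yield a necessary and sufficient condition for the comparison principle and for uniqueness; under this condition the semigroups are continuous. For a single L\'evy-type operator, the comparison principle turns out to be equivalent to the well-posedness of the martingale problem. We also prove continuity and uniqueness for two classes of non-linear equations without any Lipschitz or H\"older condition, and we show that there may be no continuous solution even if the family is convex and each of its operators generates a Feller process.
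\end{abstract}

\maketitle

\section{Introduction}

If $(X_t)_{t\ge0}$ is a Feller process with generator $A$, then $u(t,x)=\E^xf(X_t)$ solves, for suitable $f$, the Kolmogorov backward equation $\partial_tu=Au$. Suppose now that we only know that the local behaviour of the process is described by one of the operators
\begin{equation}\label{eq:A}
\begin{aligned}
A^\alpha\varphi(x)={}&b_\alpha(x)\cdot\nabla\varphi(x)+\frac12\tr\big(Q_\alpha(x)\nabla^2\varphi(x)\big)\\
&+\int_{y\ne0}\big(\varphi(x+y)-\varphi(x)-\nabla\varphi(x)\cdot h(y)\big)\,\nu_\alpha(x,dy),\qquad\alpha\in I,
\end{aligned}
\end{equation}
where $\alpha$ may change with time and chance. The expectation is then replaced by a supremum over a set $\fP_x$ of semimartingale laws,
\begin{equation}\label{eq:T}
T_tf(x)=\sup_{\PP\in\fP_x}\E_\PP f(X_t),
\end{equation}
and the backward equation becomes the Hamilton--Jacobi--Bellman (HJB) equation
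\begin{equation}\label{eq:HJB}
\partial_tu-Hu=0,\qquad H\varphi:=\sup_{\alpha\in I}A^\alpha\varphi .
\end{equation}

This point of view originates in Peng's $G$-Brownian motion \cite{peng}. It was extended to L\'evy processes by Hu \& Peng \cite{hupeng}, Neufeld \& Nutz \cite{nn} and Denk et al.\ \cite{dkn}, and to state-dependent triplets by Hollender \cite{hollender}. K\"uhn \cite[Theorem 3.3]{kuhn} proved that $u(t,x)=T_tf(x)$ solves \eqref{eq:HJB} in the viscosity sense if the triplets are equicontinuous and satisfy a growth condition, and if $u$ is continuous. Her theorem does not say when $u$ is continuous, whether there are other solutions, or which of them is $u$.

Criens \& Niemann obtained continuity under local Lipschitz conditions \cite{cn1}. In \cite{cn2} they showed that the semicontinuous envelopes of $u$ are a sub- and a supersolution, which gives continuity and uniqueness whenever a comparison principle is available. The usual comparison principles for non-local equations are proved by doubling the variables, and they need a quantitative modulus of continuity for the coefficients, see e.\,g.\ \cite{bi,hollender,gms,cllt}. The work closest to ours is the recent paper of Park, Criens \& Park \cite{pcp}. For \emph{local} operators, possibly with killing and on a domain, they prove without any uniqueness assumption that the upper expectation over all compatible laws is the largest subsolution; non-local operators are left open there. See \cite{cpp} for a related result on uniformly elliptic diffusions with measurable coefficients.

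In this paper we assume only that the triplets are locally bounded, continuous and locally tight at infinity. We prove the following.
\begin{enumerate}
\item If a maximum principle holds, which is the case under the growth conditions of \cite{kuhn}, then \eqref{eq:HJB} has a largest and a smallest solution. The largest one is the upper expectation over all laws with characteristics in the closed convex hull of the given ones. The smallest one is the value of a game in which one player switches $\alpha$ at finitely many times and the other one picks solutions to the martingale problems. Every semigroup from \cite{kuhn} lies in between (Theorem~\ref{thm:main}).
\item Uniqueness is equivalent to the comparison principle, and both hold if and only if the maximum principle holds and the two values coincide (Corollary~\ref{cor:iff}).
\item For a single operator, the comparison principle holds if and only if the martingale problem is well-posed (Theorem~\ref{thm:linear}). Costantini \& Kurtz \cite{ck} showed, for the resolvent equation, that comparison implies uniqueness for the martingale problem; we prove the converse for \eqref{eq:HJB}.
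\item $T_tf$ is continuous, and it is the unique solution, if the operators are Girsanov transforms of one well-posed operator (Corollary~\ref{cor:girsanov}), or if the matrices $Q_\alpha$ are locally elliptic and equicontinuous and the small jumps are uniformly negligible (Theorem~\ref{thm:elliptic}).
\end{enumerate}
The upper half of (i) is the non-local counterpart of the result in \cite{pcp}. To our knowledge, the lower half and the equivalences in (ii) and (iii) are new also for diffusions. Continuity cannot hold unconditionally, and tightness cannot be omitted, see Examples~\ref{ex:switch} and~\ref{ex:tight}.

Our main tool is an optimality inequality: along a suitable law, the expectation of a subsolution does not decrease. For local equations, inequalities of this type are found in \cite{swiech,pcp}. We do not regularize the coefficients. Instead we obtain a Markov chain from the minimax theorem, in the spirit of the existence proof for martingale problems in \cite[Theorem 4.5.4]{ek}. The description of a value function by smooth supersolutions goes back to Fleming \& Vermes \cite{fv}; we derive it by Perron's method \cite{ishii}. The link between maximum principles and Khasminskii functions is familiar from \cite{mv}. Our lower semigroup is a variant of Nisio's construction \cite{nisio,nr}.

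Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:main} contains the main result. Applications and counterexamples are given in Section~\ref{sec:app}. The optimality inequality is established in Section~\ref{sec:opt}, and the remaining proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

We write $B_r$ for the open ball of radius $r$ around $0\in\R^d$, and usc and lsc for upper and lower semicontinuous. The usc and lsc envelopes of $u$ are $u^*$ and $u_*$. The space $C_b^\infty$ consists of the smooth functions which are bounded together with all their derivatives, and $\|\varphi\|_{(2)}$ is the $C^2$-norm. We set $\cD:=\R+C_c^\infty(\R^d)$ and denote by $\varphi(\infty)$ the value of $\varphi\in\cD$ outside a compact set. We fix a radially non-increasing $\chi\in C_c^\infty(\R^d)$ with $1_{B_1}\le\chi\le1_{B_2}$, and we put $\psi_n:=1-\chi(\cdot/n)$. The truncation function is $h(y):=\chi(y)y$.

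For a L\'evy triplet $\theta=(b,Q,\nu)$ let $|\theta|:=|b|+|Q|+\int\min\{1,|y|^2\}\,\nu(dy)$, and let $A^\theta$ be the operator \eqref{eq:A} with constant coefficients $\theta$. Then $|A^\theta\varphi|\le C|\theta|\,\|\varphi\|_{(2)}$, and $A^\theta\varphi(x)\le0$ if $\varphi$ has a global maximum at $x$. For fixed $x$, the functional $\varphi\mapsto A^\theta\varphi(x)$ on $C_c^\infty(\R^d)$ determines $\theta$. On the family $\theta_\alpha(x)=(b_\alpha(x),Q_\alpha(x),\nu_\alpha(x,\cdot))$, where $\alpha$ runs through an arbitrary non-empty set $I$, we impose the following conditions.
\begin{enumerate}[label=\upshape(H\arabic*)]
\item $K_r:=\sup_{\alpha\in I}\sup_{|x|\le r}|\theta_\alpha(x)|<\infty$ for all $r>0$.
\item $A^\alpha\varphi$, $\alpha\in I$, and $H\varphi$ are continuous for all $\varphi\in C_b^\infty(\R^d)$.
\item $\lim_{R\to\infty}\sup_{\alpha\in I}\sup_{|x|\le r}\nu_\alpha(x,\{|y|>R\})=0$ for all $r>0$.
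\end{enumerate}
The family is \emph{bounded} if $\sup_rK_r<\infty$. Operators act on the space variable. By (H1) and (H2), $H\varphi$ is jointly continuous for $\varphi\in C_b^\infty([0,\infty)\times\R^d)$.

\begin{defn}
A \emph{subsolution} to \eqref{eq:HJB} is a bounded usc function $u$ on $[0,\infty)\times\R^d$ such that $\partial_t\varphi(t,x)\le H\varphi(t,x)$ whenever $\varphi\in C_b^\infty$ and $u-\varphi$ has a global maximum at $(t,x)$ with $t>0$. A \emph{supersolution} is a bounded lsc function which satisfies the reverse inequality at global minima. A bounded function $u$ is a \emph{(viscosity) solution} with initial value $f$ if $u^*$ is a subsolution, $u_*$ is a supersolution and $u^*(0,\cdot)=u_*(0,\cdot)=f$. The \emph{comparison principle} holds if $u(0,\cdot)\le v(0,\cdot)$ implies $u\le v$ for all subsolutions $u$ and supersolutions $v$.
\end{defn}

These notions are local in time. It suffices that $\varphi$ is defined, and that the extremum is taken, on $J\times\R^d$ for an open interval $J\ni t$, since we can interpolate in time between $\varphi$ and a constant. Note also that $v$ is a supersolution if and only if $-v$ is a subsolution to each of the linear equations $\partial_tu=A^\alpha u$. The weakest form of comparison is the \emph{maximum principle}:
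\begin{enumerate}[label=\upshape(M)]
\item Every subsolution $u$ with $u(0,\cdot)\le0$ satisfies $u\le0$.
\end{enumerate}

\begin{lem}\label{lem:classical}
Let $u$ be a subsolution and $\varphi\in C_b^\infty([0,T]\times\R^d)$. If $\partial_t\varphi\ge H\varphi$ in $(0,T)\times B_R$, and $u\le\varphi$ at all other points of $[0,T)\times\R^d$, then $u\le\varphi$ on $[0,T)\times\R^d$. The same holds for supersolutions, with all inequalities reversed.
\end{lem}

\begin{proof}
Otherwise $u-\varphi-\eps/(T-t)$ has, for small $\eps>0$, a positive maximum in $(0,T)\times B_R$. At this point $\partial_t\varphi+\eps/(T-t)^2\le H\varphi$, a contradiction. The second claim is proved in the same way.
\end{proof}

Let $X$ be the canonical process on the Skorohod space $D([0,\infty),\R^d)$, and let $\tau_r$ be the first time at which $|X_s|\ge r$ or $|X_{s-}|\ge r$. We refer to \cite{js} for semimartingales and their characteristics. Define
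\[
\widehat\Theta(x):=\{\theta;\ A^\theta\varphi(x)\le H\varphi(x)\text{ for all }\varphi\in C_b^\infty(\R^d)\}.
\]
By the Hahn--Banach theorem, this is the closed convex hull of $\{\theta_\alpha(x);\alpha\in I\}$ in the weakest topology on triplets for which all maps $\theta\mapsto A^\theta\varphi(x)$ are continuous. Under (H3) it suffices to test with $\varphi\in C_c^\infty(\R^d)$.

We denote by $\oP_x$ the set of laws under which $X_0=x$ and $X$ is a semimartingale whose differential characteristics belong to $\widehat\Theta(X_s)$, $ds\times d\PP$-a.e. The subset on which they equal $\theta_\alpha(X_s)$ is $\fP_x^\alpha$. It consists of the solutions to the (local) martingale problem for $(A^\alpha,C_c^\infty)$, and it equals $\oP_x$ if $I=\{\alpha\}$. The martingale problem is \emph{well-posed} if $\fP_x^\alpha$ has exactly one element for every $x$.

For $\PP\in\oP_x$ and $\varphi\in C_b^\infty$, It\^o's formula shows that
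\begin{equation}\label{eq:dynkin}
\varphi(t-s,X_s)+\int_0^s(\partial_t\varphi-H\varphi)(t-r,X_r)\,dr,\qquad 0\le s\le t,
\end{equation}
is a local supermartingale. It is a supermartingale if $\partial_t\varphi-H\varphi$ is bounded from below. Applying this to $1-\chi(2(\cdot-x_0)/r)$ and stopping, we get a maximal inequality as in \cite[Proposition 5.1]{kuhn}:
\begin{equation}\label{eq:max}
\PP\Big(\sup_{s\le t}|X_s-x_0|>r\Big)\le C(x_0,r)\,t\qquad\text{for all }\PP\in\oP_x,\ |x-x_0|\le r/2.
\end{equation}

\section{Main result}\label{sec:main}

The following definition includes the semigroups which are considered in \cite[Theorem 3.3]{kuhn}.

\begin{defn}
Let $\fP_x\subseteq\oP_x$ be such that $\fP_x\cap\fP_x^\alpha\ne\emptyset$ for all $x$ and $\alpha$. If \eqref{eq:T} defines a semigroup on a convex cone $\mathcal H$ of bounded universally measurable functions, then we call $(T_t)_{t\ge0}$ \emph{admissible}.
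\end{defn}

For bounded usc functions $f$ and bounded lsc functions $g$ we set
\begin{gather*}
\oT_tf(x):=\sup_{\PP\in\oP_x}\E_\PP f(X_t),\qquad
S_t^\alpha g(x):=\inf_{\PP\in\fP_x^\alpha}\E_\PP g(X_t),\qquad
J_tg:=\sup_{\alpha\in I}S_t^\alpha g,\\
\uT_tg:=\sup\{J_{t_1}\cdots J_{t_n}g;\ n\in\mathbb N,\ t_i\ge0,\ t_1+\dots+t_n=t\}.
\end{gather*}
If all martingale problems are well-posed, then $\uT$ is the value of the control problem with piecewise constant controls, whereas $\oT$ corresponds to relaxed controls.

\begin{thm}\label{thm:main}
Assume \textup{(H1)--(H3)} and \textup{(M)}. The sets $\fP_x^\alpha$ are non-empty, $(\oT_t)_{t\ge0}$ is a semigroup on the bounded usc functions, and $(\uT_t)_{t\ge0}$ is a semigroup on the bounded lsc functions. For $f\in C_b(\R^d)$ put $\ou(t,x):=\oT_tf(x)$ and $\uu(t,x):=\uT_tf(x)$.
\begin{enumerate}
\item $\ou$ is a usc solution with initial value $f$, and it is the largest subsolution $u$ with $u(0,\cdot)\le f$. The supremum which defines $\ou(t,x)$ is attained, and
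\[
\ou=\inf\{\varphi\in C_b^\infty;\ \partial_t\varphi\ge H\varphi,\ \varphi(0,\cdot)\ge f\}.
\]
\item $\uu$ is an lsc solution with initial value $f$, and it is the smallest supersolution $v$ with $v(0,\cdot)\ge f$.
\item If $(T_t)_{t\ge0}$ is admissible and $f\in\mathcal H$, then $u(t,x):=T_tf(x)$ is a solution with initial value $f$, and $\uu\le u\le\ou$. In particular, $u$ is continuous at each point where $\uu=\ou$.
\end{enumerate}
\end{thm}

The next statement needs no growth condition at all.

\begin{cor}\label{cor:iff}
Under \textup{(H1)--(H3)} the following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item The comparison principle holds.
\item For each $f\in C_b(\R^d)$ there is at most one solution with initial value $f$.
\item \textup{(M)} holds, and $\uT_tf=\oT_tf$ for all $t\ge0$ and $f\in C_b(\R^d)$.
\end{enumerate}
In this case, $(t,x)\mapsto T_tf(x)$ is continuous and it is the unique solution, for every admissible semigroup and every continuous $f\in\mathcal H$.
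\end{cor}

Let us compare the assumptions with those of \cite[Theorem 3.3]{kuhn}. Besides (H1) and the continuity of $T_tf$, that theorem requires the local equicontinuity of $b_\alpha$, of $Q_\alpha$ and of $x\mapsto\int g\,d\nu_\alpha(x,\cdot)$ for $g\in C_b^1$ with $|g(y)|\le\min\{1,|y|^2\}$. In addition, either the family is bounded, or the symbols $q_\alpha$ of $A^\alpha$ satisfy
\begin{equation}\label{eq:A1}
\lim_{r\to\infty}\sup_{\alpha\in I}\sup_{|x|\le r}\sup_{|\xi|\le1/r}|q_\alpha(x,\xi)|=0.
\end{equation}

\begin{lem}\label{lem:hyp}
Assume \textup{(H1)}. The above equicontinuity implies \textup{(H2)}. Condition \eqref{eq:A1} implies \textup{(H3)} and \textup{(M)}. Every bounded family satisfies \textup{(M)}.
\end{lem}

Thus the only case of K\"uhn's theorem which is not covered by Theorem~\ref{thm:main} is that of a bounded family without (H3). Here Theorem~\ref{thm:main} is false, cf.\ Example~\ref{ex:tight}, but the solution property survives. The following proposition is a slight extension of \cite[Theorem 3.7(i),(ii)]{cn2}.

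\begin{prop}\label{prop:sol}
Assume \textup{(H1)} and \textup{(H2)}, and assume that \textup{(H3)} holds or that the family is bounded. If $(T_t)_{t\ge0}$ is admissible and $f\in\mathcal H$ is continuous, then $T_tf(x)$ is a solution with initial value $f$.
\end{prop}

\section{Applications}\label{sec:app}

We begin with an index set which has only one element.

\begin{thm}\label{thm:linear}
Let $A$ be an operator of the form \eqref{eq:A} such that $A\varphi$ is continuous for all $\varphi\in C_c^\infty(\R^d)$. The comparison principle holds for $\partial_tu=Au$ if and only if the martingale problem for $A$ is well-posed. In this case $\E^xf(X_t)$ is, for each $f\in C_b(\R^d)$, continuous in $(t,x)$ and the unique solution with initial value $f$.
\end{thm}

Hence every well-posedness theorem for a martingale problem with continuous coefficients is a comparison theorem. Examples are the stable-like operators on $\R$ whose index is Dini continuous and bounded away from $0$ and $2$ \cite{bass}, and the generators of $dX_t=\sigma(X_{t-})\,dZ_t$, where $\sigma$ is bounded, continuous and everywhere invertible and $Z$ has i.i.d.\ symmetric stable components \cite{basschen}. Theorem~\ref{thm:linear} also shows that a version of Corollary~\ref{cor:iff} purely in terms of the coefficients would have to contain a characterization of uniqueness in law. We do not have such a version, but we give two sufficient conditions for non-linear equations.

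\begin{cor}\label{cor:girsanov}
Assume \textup{(H1)--(H3)} and \textup{(M)}. Let $0\in I$ be such that the martingale problem for $A^0$ is well-posed. Suppose that there are $C\ge1$ and Borel functions $\beta_\alpha:\R^d\to\R^d$ and $k_\alpha:\R^d\times\R^d\to[1/C,C]$ such that, for all $\alpha$ and at every $x$,
\begin{gather*}
b_\alpha=b_0+Q_0\beta_\alpha+\int h\,(k_\alpha-1)\,d\nu_0,\qquad Q_\alpha=Q_0,\qquad\nu_\alpha=k_\alpha\nu_0,\\
\beta_\alpha\cdot Q_0\beta_\alpha+\int(k_\alpha-1)^2\,d\nu_0\le C.
\end{gather*}
Then the equivalent statements of Corollary~\ref{cor:iff} hold.
\end{cor}

For instance, if $A^0$ is one of the stable-like operators above, then we obtain comparison for
\[
\partial_tu=A^0u+\Big(\int\big(u(t,x+y)-u(t,x)\big)\min\{1,|y|\}\,\nu_0(x,dy)\Big)^+.
\]
The second condition allows for uncertainty in all three characteristics. It is a non-linear analogue of Stroock's uniqueness theorem \cite{stroock}.

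\begin{thm}\label{thm:elliptic}
Assume \textup{(H1)--(H3)} and \textup{(M)}. Suppose that on every ball $B$ the functions $Q_\alpha$, $\alpha\in I$, are equicontinuous, that their eigenvalues have a common positive lower bound, and that
\[
\lim_{r\to0}\ \sup_{\alpha\in I}\sup_{x\in B}\int_{|y|\le r}|y|^2\,\nu_\alpha(x,dy)=0.
\]
Then the equivalent statements of Corollary~\ref{cor:iff} hold.
\end{thm}

The L\'evy measures may be mutually singular, and no modulus of continuity is prescribed. One might hope that, in general, it suffices that each $A^\alpha$ is well-posed. This is not so, not even for convex families.

\begin{ex}\label{ex:switch}
Let $d=1$, $I=[0,1]$, $Q_\alpha=0$ and $\nu_\alpha=0$. Put $b_\alpha(x):=0$ for $x\le0$, and
\[
b_\alpha(x):=\varrho(x)\big(1-3\alpha(\cos\log x)^+-3(1-\alpha)(\cos\log x)^-\big),\qquad\varrho(x):=\min\{1,\sqrt x\},
\]
for $x>0$. The family is bounded, convex and uniformly equicontinuous. Each $b_\alpha$ is locally Lipschitz on $(0,\infty)$ and has positive zeros which accumulate at $0$. Hence $\dot\xi=b_\alpha(\xi)$ is uniquely solvable for every initial point, and $A^\alpha$ generates a Feller process.

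Let $f=\arctan$. For $x<0$ we have $\uu(t,x)=\ou(t,x)=f(x)$. On $(0,\infty)$, the functions $b_0$ and $b_1$ equal $\varrho$ on alternating intervals. So the solution to $\dot\xi=\varrho(\xi)$, $\xi_0=x>0$, is obtained by switching finitely often between $b_0$ and $b_1$. This gives $\uu(t,x)\ge f(t^2/4)$ for $x>0$ and $t\le2$. By Theorem~\ref{thm:main}, \emph{every} solution with initial value $f$ is discontinuous at $(t,0)$ for $0<t\le2$.
\end{ex}

\begin{rem}
Conversely, continuity does not imply uniqueness. For Girsanov's operator $A\varphi=\frac12\min\{1,|x|\}^{1/2}\varphi''$, cf.\ \cite{girsanov}, the diffusion which spends no time at $0$ and the diffusion which is absorbed at $0$ are two Feller solutions to the martingale problem. By Proposition~\ref{prop:sol} they give two different continuous solutions.
\end{rem}

\begin{ex}\label{ex:tight}
Let $A^n\varphi(x):=\varphi(x+n)-\varphi(x)$ for integers $n\ge2$. Then (H1), (H2) and (M) hold, but (H3) fails. Choose $f\in C_b(\R)$ with $f\ge0$, $f=0$ on $\mathbb Z$ and $f(n+1/n)=1$ for $n\ge2$. Since $H$ annihilates $\sin^2(\pi x)$, the process stays in $\mathbb Z$ under each $\PP\in\oP_0$. Thus $\oT_tf(0)=0$. On the other hand, a Poisson process with jumps of size $n$ shows that $\oT_tf(1/n)\ge te^{-t}$. So $\oT_tf$ is not usc.
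\end{ex}

\section{An optimality inequality for subsolutions}\label{sec:opt}

Throughout this section we assume (H1)--(H3). Our aim is the following result.

\begin{prop}[Optimality inequality]\label{prop:opt}
Assume \textup{(M)}, and let $u$ be a subsolution. For all $t>0$ and $x\in\R^d$ there is $\PP\in\oP_x$ such that $u(t,x)\le\E_\PP u(0,X_t)$.
\end{prop}

We first run Perron's method within the class of smooth functions. For a bounded usc function $f$ and $c\ge\sup f$, let $\cS(f,c)$ be the set of all $\varphi\in\R+C_c^\infty([0,\infty)\times\R^d)$ with
\[
\partial_t\varphi\ge H\varphi,\qquad\varphi(0,\cdot)>f,\qquad\varphi(\infty)>c.
\]
By compactness, the second inequality then holds with a uniform margin.

\begin{lem}\label{lem:perron}
$W_{f,c}:=\inf\cS(f,c)$ is a subsolution with $W_{f,c}(0,\cdot)=f$ and $\inf f\le W_{f,c}\le c$. It dominates every subsolution $u\le c$ with $u(0,\cdot)\le f$.
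\end{lem}

\begin{proof}
Write $\cS$ and $W$ for short. Clearly $W$ is usc. The constants larger than $c$ belong to $\cS$, so $W\le c$. Lemma~\ref{lem:classical} gives the last claim, and in particular $W\ge\inf f$.

Let $\rho_\delta$ be smooth and convex with $\rho_\delta(r)=|r|$ for $|r|\ge\delta$, and set $m_\delta(a_1,a_2):=\frac12(a_1+a_2-\rho_\delta(a_1-a_2))$. This function is concave and non-decreasing. It lies between $\min\{a_1,a_2\}-\delta$ and $\min\{a_1,a_2\}$, and it equals the minimum if $|a_1-a_2|\ge\delta$. Let $\varphi=m_\delta(\varphi_1,\varphi_2)$, fix a point $z$, and let $p_i\ge0$ be the partial derivatives of $m_\delta$ at $(\varphi_1(z),\varphi_2(z))$. By concavity, $\varphi-p_1\varphi_1-p_2\varphi_2$ has a global maximum at $z$. Hence
\begin{equation}\label{eq:smin}
(\partial_t\varphi-H\varphi)(z)\ge p_1(\partial_t\varphi_1-H\varphi_1)(z)+p_2(\partial_t\varphi_2-H\varphi_2)(z).
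\end{equation}
In particular, if $\varphi_1,\varphi_2\in\cS$, then $m_\delta(\varphi_1,\varphi_2)\in\cS$ for small $\delta$.

Given $x_0$ and $\eps>0$, choose $g\in\cD$ with $f<g\le g(\infty)=c+2$ and $g(x_0)<f(x_0)+\eps$. Outside a compact set $g$ is maximal, so $Hg\le C$ everywhere for some $C>0$. By \eqref{eq:smin}, $m_\delta(g+Ct,c+1)\in\cS$ for small $\delta$. This proves $W(0,\cdot)=f$.

Suppose that $\phi\in C_b^\infty$ satisfies $\phi\ge W$, with equality at a point $z_0=(t_0,x_0)$ with $t_0>0$, and that $(\partial_t\phi-H\phi)(z_0)>0$. We add to $\phi$ a small multiple of $\zeta(z):=|z-z_0|^2/(1+|z-z_0|^2)$. We also add a smooth function with values in $[0,c+2-\inf f]$ which vanishes on a large ball and is maximal outside a compact set. By (H3) the strict inequality persists. Now $\phi>W$ off $z_0$, and $\phi\ge c+2$ off a compact set. Moreover, $\partial_t\phi>H\phi$ on a bounded open neighbourhood $U\subseteq\{t>0\}$ of $z_0$.

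By compactness there are finitely many elements of $\cS$, among them the constant $c+1$, whose minimum stays below $\phi$ on $U^c$ with a uniform margin. Taking smooth minima, we find $\varphi\in\cS$ and $\delta>0$ with $\varphi\le\phi-3\delta$ on $U^c$. Let $\tilde\varphi:=m_\delta(\varphi,\phi-2\delta)$. On $U^c$ we have $\tilde\varphi=\varphi$ and $p_2=0$. So \eqref{eq:smin} shows that $\tilde\varphi\in\cS$. But $\tilde\varphi(z_0)\le W(z_0)-2\delta$, a contradiction.
\end{proof}

Under (M) we have $W_{0,1}=0$. This provides Khasminskii functions:
\begin{equation}\label{eq:khas}
\text{for all $(t,x)$ and $\eps>0$ there is $\psi\in\cS(0,1)$ with $\psi\ge0$ and $\psi(t,x)<\eps$.}
\end{equation}

Next we truncate the equation. Let $\kappa_n(x):=\min\{1,(n+1-|x|)^+\}$ and
\[
H_n\varphi:=\max\{\kappa_nH\varphi,\ \kappa_{n+1}H\varphi\}.
\]
This is the Hamiltonian of the bounded family $\{\kappa_n\theta_\alpha,\kappa_{n+1}\theta_\alpha;\alpha\in I\}$. We have $H_n=H$ on $B_n$ and $H_n\ge H$ on $B_{n+1}$. Off $B_{n+1}$ we have $H_n\ge0$, and off $B_{n+2}$ we have $H_n=0$. If $u\le c$ is a subsolution, then
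\begin{equation}\label{eq:un}
u_n(t,x):=u(t,x)\ \text{ for }|x|<n+1,\qquad u_n(t,x):=c\ \text{ for }|x|\ge n+1,
\end{equation}
defines a subsolution for $H_n$. Indeed, a test function which touches $u_n$ from above at $(t,x)$ also touches $u$ if $|x|<n+1$, and it has vanishing time derivative otherwise. We regard $u_n(t,\cdot)$, $\varphi\in\cD$ and $H_n\varphi$ as functions on the one-point compactification $E:=\R^d\cup\{\infty\}$.

\begin{lem}\label{lem:step}
Let $\delta>0$, and let $w,g$ be bounded usc functions on $E$. Assume that $w(y)-\delta H_n\varphi(y)\le g(y)$ whenever $\varphi\in\cD$ and $y\in E$ is a maximum point of $w-\varphi$. Then there is a Borel probability kernel $\mu$ on $\R^d$ such that
\[
w(x)\le\int g(y)\,\mu(x,dy),\qquad\int(\varphi-\delta H_n\varphi)(y)\,\mu(x,dy)\le\varphi(x)
\]
for all $x\in\R^d$ and $\varphi\in\cD$.
\end{lem}

\begin{proof}
Fix $x$. For probability measures $\mu$ on $E$ and $\varphi\in\cD$ set
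\[
\Phi(\mu,\varphi):=\int(g-\varphi+\delta H_n\varphi)\,d\mu+\varphi(x)-w(x).
\]
This function is affine and usc in $\mu$, which ranges over a compact convex set, and it is convex in $\varphi$. If $y$ maximizes $w-\varphi$, then the Dirac measure at $y$ gives $\Phi\ge(w-\varphi)(y)-(w-\varphi)(x)\ge0$. By Fan's minimax theorem \cite{fan}, there is one $\mu$ with $\Phi(\mu,\varphi)\ge0$ for all $\varphi$.

Taking $\varphi=0$ gives the first inequality. Replacing $\varphi$ by $\lambda\varphi$ and letting $\lambda\to\infty$ gives the second one. By (H3),
\[
\mu(\{\infty\})\le\psi_k(x)+\delta\sup H_n\psi_k\xrightarrow{k\to\infty}0.
\]
Finally, the pairs $(x,\mu)$ which satisfy both inequalities form a Borel set with non-empty compact $x$-sections. Such a set has a Borel selector \cite[Theorem 18.18]{kechris}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Let $c>0$ be such that $|u|\le c$. For $n\in\mathbb N$ choose an integer $m$ so large that $\delta:=t/m$ satisfies $\delta(n+K_{n+2})\le1/n$. Put $r_n:=\sqrt{2c/n}$ and $l:=\lfloor r_n/\delta\rfloor$. We only consider $n$ with $r_n<t$, so that $l<m$.

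\textbf{Step 1: Discretization in time.} With $u_n$ from \eqref{eq:un}, define bounded usc functions on $E$ by
\[
w_k(y):=\max_{s\ge0}\big(u_n(s,y)-n(s-k\delta)^2\big),\qquad k\ge0.
\]
Every maximizer $s$ satisfies $|s-k\delta|\le r_n$. Let $k>l$ and $\varphi\in\cD$, and let $y$ be a maximum point of $w_k-\varphi$. We claim that
\begin{equation}\label{eq:euler}
w_k(y)-\delta H_n\varphi(y)\le w_{k-1}(y)+n\delta^2.
\end{equation}
This is trivial for $y=\infty$. Otherwise let $s$ be a maximizer for $w_k(y)$. Then $s>0$, and $(s,y)$ maximizes $u_n-\varphi-n(\cdot-k\delta)^2$. Hence $2n(s-k\delta)\le H_n\varphi(y)$, and
\[
w_{k-1}(y)\ge u_n(s,y)-n(s-k\delta+\delta)^2=w_k(y)-2n\delta(s-k\delta)-n\delta^2
\]
gives \eqref{eq:euler}.

\textbf{Step 2: A Markov chain.} For $l<k\le m$, Lemma~\ref{lem:step} yields a kernel $\mu_k$ for the pair $(w_k,w_{k-1}+n\delta^2)$. Let $(\xi_j)_{j\ge0}$ be the Markov chain with $\xi_0=x$ and successive kernels $\mu_m,\mu_{m-1},\dots,\mu_{l+1}$, the last of which is then repeated forever. Put $Y^n_s:=\xi_{\lfloor s/\delta\rfloor}$ and $t_n:=(m-l)\delta$. Then $t_n\to t$. Since $mn\delta^2\le t/n$,
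\begin{equation}\label{eq:chain}
u(t,x)\le w_m(x)\le\E\,w_l(Y^n_{t_n})+\frac tn\le\E\max_{s\le2r_n}u_n(s,Y^n_{t_n})+\frac tn.
\end{equation}

Let $\phi\in C_b^\infty([0,T]\times\R^d)$ with $\phi(s,\cdot)\in\cD$ for all $s$. By Lemma~\ref{lem:step},
\[
\phi(k\delta,\xi_k)-\sum_{j=1}^k\Big(\phi(j\delta,\xi_{j-1})-\phi((j-1)\delta,\xi_{j-1})+\delta H_n\phi(j\delta,\xi_j)\Big)
\]
is a supermartingale in $k$. The function $H_n\phi$ and its Lipschitz constant in time are bounded by $C_\phi K_{n+2}$. Comparing the sum with an integral, and using $\delta(1+K_{n+2})\le1/n$, we see that
\begin{equation}\label{eq:approx}
\phi(s,Y^n_s)-\int_0^s(\partial_t\phi+H_n\phi)(v,Y^n_v)\,dv,\qquad0\le s\le T,
\end{equation}
differs from a bounded right-continuous supermartingale by at most $C_{\phi,T}/n$.

\textbf{Step 3: Tightness.} Given $T,\eps>0$, take $\psi$ as in \eqref{eq:khas} with $\psi(T,x)<\eps$. Choose $r$ such that $\psi(s,y)>1$ for $|y|\ge r$, and let $\sigma$ be the exit time of $Y^n$ from $B_r$. We apply \eqref{eq:approx} to $\phi(s,y)=\psi(T-s,y)$. For $n\ge r$ the integrand is non-positive before $\sigma$. Optional stopping gives
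\begin{equation}\label{eq:contain}
\limsup_{n\to\infty}\PP(\sigma\le T)\le\eps.
\end{equation}
Let $S\le S'\le\min\{S+\vartheta,T\}$ be stopping times and $\varphi\in\cD$. Applying \eqref{eq:approx} to $\pm\varphi$, we find that the conditional expectation of $\varphi(Y^n_{S'\wedge\sigma})-\varphi(Y^n_{S\wedge\sigma})$, given the past up to $S$, is at most $C(\vartheta+1/n)$ in modulus. The same holds for $\varphi^2$. From $(a'-a)^2=a'^2-a^2-2a(a'-a)$ we get
\[
\E\big(\varphi(Y^n_{S'\wedge\sigma})-\varphi(Y^n_{S\wedge\sigma})\big)^2\le C(\vartheta+1/n),
\]
where $C$ depends only on $\varphi$, $r$ and $T$. We choose for $\varphi$ functions which agree with the coordinates on $B_r$. Together with \eqref{eq:contain} this verifies Aldous' criterion \cite[Theorem VI.4.5]{js}, so $(Y^n)$ is tight.

\textbf{Step 4: The limit.} Let $\PP$ be the limit of the laws of $Y^n$ along a subsequence. Fix $\varphi\in C_c^\infty(\R^d)$ and set $M_s:=\varphi(X_s)-\int_0^sH\varphi(X_v)\,dv$. Let $s_1\le\dots\le s_k\le s<s'$, let $F\ge0$ be bounded and continuous, and consider the bounded functional
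\[
F(X_{s_1},\dots,X_{s_k})\,(M_{s'\wedge\tau_r}-M_{s\wedge\tau_r}).
\]
By \eqref{eq:approx}, its expectation under the law of $Y^n$ is at most $C/n$ for $n\ge r$. For all but countably many $r$, and all times outside a countable set, the functional is $\PP$-a.s.\ continuous \cite[Propositions VI.2.11 and VI.2.12]{js}. So its $\PP$-expectation is non-positive. By right-continuity, $M$ is a local supermartingale, and Lemma~\ref{lem:char} gives $\PP\in\oP_x$.

In particular, $X$ is $\PP$-a.s.\ continuous at $t$. By Skorohod's representation theorem we may therefore assume that $Y^n_{t_n}\to X_t$ almost surely. Since $u$ is usc and $r_n\to0$, Fatou's lemma and \eqref{eq:chain} yield $u(t,x)\le\E_\PP u(0,X_t)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We need one more lemma, which turns a dynamic programming inequality into a viscosity inequality.

\begin{lem}\label{lem:dpp}
Let the triplets be as in Proposition~\ref{prop:sol}, and let $u$ be bounded.
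\begin{enumerate}
\item If $u(t+s,x)\le\sup_{\PP\in\oP_x}\E_\PP u^*(t,X_s)$ for all $s,t,x$, then $u^*$ is a subsolution.
\item If $u(t+s,x)\ge\inf_{\PP\in\fP_x^\alpha}\E_\PP u_*(t,X_s)$ for all $s,t,x,\alpha$, then $u_*$ is a supersolution.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) is (i) for $-u$ and each single operator $A^\alpha$. For (i), suppose that $\phi\ge u^*$ with equality at $z_0=(t_0,x_0)$, $t_0>0$, and that $(\partial_t\phi-H\phi)(z_0)>\eps>0$.

We may assume that $\partial_t\phi-H\phi$ is bounded from below. This is clear for a bounded family. Under (H3) we replace $\phi$ by $(1-\psi_n)\phi+\psi_n\sup\phi$. For large $n$ this preserves the strict inequality, and the new function satisfies $H\phi\le0$ for $|x|\ge2n$.

Choose $z_k=(t_k,x_k)\to z_0$ with $u(z_k)\to u^*(z_0)$. Since $\partial_t\phi-H\phi>\eps$ near $z_0$, \eqref{eq:dynkin} and \eqref{eq:max} give, for small $s>0$ and large $k$,
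\[
u(z_k)\le\sup_{\PP\in\oP_{x_k}}\E_\PP\phi(t_k-s,X_s)\le\phi(z_k)-\eps s+Cs^2,
\]
with $C$ independent of $s$ and $k$. Letting $k\to\infty$ we obtain $\eps\le Cs$, which is false for small $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sol}]
By admissibility, $u(t,x)=T_tf(x)$ satisfies both assumptions of Lemma~\ref{lem:dpp}. By \eqref{eq:max}, $u(t,x)\to f(x_0)$ as $(t,x)\to(0,x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A subsolution for $A^\alpha$ is a subsolution for $H$. So each one-element family satisfies (H1)--(H3) and (M), and Proposition~\ref{prop:opt} with $u=0$ shows that $\fP_x^\alpha\ne\emptyset$.

\textbf{Step 1: The upper semigroup.} Let $f$ be bounded and usc, and let $c\ge\sup f$. By \eqref{eq:dynkin}, $\oT_tf\le\varphi(t,\cdot)$ for every $\varphi\in C_b^\infty$ with $\partial_t\varphi\ge H\varphi$ and $\varphi(0,\cdot)\ge f$. On the other hand, Lemma~\ref{lem:perron} and Proposition~\ref{prop:opt} give $W_{f,c}(t,x)\le\E_\PP f(X_t)$ for some $\PP\in\oP_x$. Hence the supremum is attained and
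\begin{equation}\label{eq:dual}
\oT_tf(x)=W_{f,c}(t,x)=\inf\{\varphi(t,x);\ \varphi\in\cS(f,c)\}.
\end{equation}
So $\oT_tf(x)$ is a subsolution. By Proposition~\ref{prop:opt}, it is the largest one whose initial value is at most $f$.

Proposition~\ref{prop:opt}, applied to $W_{f,c}(t+\cdot,\cdot)$, gives $\oT_{t+s}f\le\oT_s\oT_tf$. For $\varphi\in\cS(f,c)$, \eqref{eq:dynkin} gives $\varphi(t+s,\cdot)\ge\oT_s\varphi(t,\cdot)\ge\oT_s\oT_tf$, and the reverse inequality follows from \eqref{eq:dual}. Thus $\oT$ is an admissible semigroup on the bounded usc functions. Together with Proposition~\ref{prop:sol} this proves (i).

\textbf{Step 2: The operators $S^\alpha_t$.} We apply Step 1 to the single operator $A^\alpha$ and change signs. It follows that $S^\alpha$ is a monotone semigroup on the bounded lsc functions. Moreover, if $|g|\le c$, then $S_t^\alpha g(x)$ is the supremum of $\varphi(t,x)$ over all $\varphi\in\R+C_c^\infty$ with $\partial_t\varphi\le A^\alpha\varphi$, $\varphi(\infty)<-c$ and $\varphi(0,\cdot)<g$. The last constraint matters only on a compact set. This has two consequences.
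\begin{enumerate}[label=\upshape(\alph*)]
\item If $(g_i)$ is a uniformly bounded, upward directed family of lsc functions, then $S_t^\alpha\sup_ig_i=\sup_iS_t^\alpha g_i$. Indeed, $\varphi(0,\cdot)<\sup_ig_i$ implies $\varphi(0,\cdot)<g_i$ for some $i$.
\item If $g(p,y)$ is bounded and jointly lsc, then so is $(p,t,x)\mapsto S_t^\alpha g(p,\cdot)(x)$. Indeed, the set of $p$ with $\varphi(0,\cdot)<g(p,\cdot)$ is open.
\end{enumerate}
Both properties pass to $J_t$.

\textbf{Step 3: The lower semigroup.} Let $g$ be bounded and lsc. By (b) and induction, $(t,x)\mapsto J_{r_1t}\cdots J_{r_nt}g(x)$ is lsc for fixed $r_i\ge0$. Hence $\uT_tg(x)$ is jointly lsc. Since $S^\alpha_{s+t}=S^\alpha_sS^\alpha_t\le J_sJ_t$, we have $J_{s+t}\le J_sJ_t$. So $J_{t_1}\cdots J_{t_n}g$ increases when the partition is refined, and (a) gives $\uT_{s+t}=\uT_s\uT_t$. If $g\le g'$ and $g'$ is bounded and usc, then $J_sg\le\oT_sg'$, and by iteration $\uT_sg\le\oT_sg'$. Consequently,
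\[
S_s^\alpha\uu(t,\cdot)\le\uu(t+s,\cdot)\le\oT_s\uu^*(t,\cdot),\qquad\uu\le\ou.
\]
The second inequality shows that $\uu^*(0,\cdot)=f$. By Lemma~\ref{lem:dpp}, $\uu$ is a solution with initial value $f$.

Now let $v$ be a supersolution with $v(0,\cdot)\ge f$. Then $-v(t+\cdot,\cdot)$ is a subsolution for $A^\alpha$, and Proposition~\ref{prop:opt} gives $v(t+s,\cdot)\ge S_s^\alpha v(t,\cdot)$ for every $\alpha$. Thus $v(t+s,\cdot)\ge J_sv(t,\cdot)$, and by iteration $v\ge\uu$. This proves (ii).

\textbf{Step 4: Conclusion.} In (iii), $u$ is a solution by Proposition~\ref{prop:sol}. So (i) and (ii) give $\uu\le u_*\le u\le u^*\le\ou$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Clearly (a) implies (b).

Assume (c), and let $u$ and $v$ be a sub- and a supersolution with $u(0,\cdot)\le v(0,\cdot)$. By Hahn's insertion theorem there is $f\in C_b(\R^d)$ between these two functions. Theorem~\ref{thm:main} gives $u\le\ou=\uu\le v$, which is (a). The final assertion follows from Theorem~\ref{thm:main}(iii).

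Assume (b). It suffices to prove (M), since then $\uu$ and $\ou$ are solutions and must coincide. We show that $W:=W_{0,1}$ is a solution with initial value $0$. Then $W=0$ by (b), and (M) follows from the last claim of Lemma~\ref{lem:perron} and scaling.

Suppose that $\phi\le W_*$, with equality at a point $z_0$ with positive time, and that $(\partial_t\phi-H\phi)(z_0)<0$. Then $z_0$ is not a global maximum point of $\phi$, so $\phi(z_0)<1$. Let $\zeta$ be as in the proof of Lemma~\ref{lem:perron}, and set $\phi':=\phi-\eps\zeta+\delta$. For small $\eps$, and then small $\delta>0$, there is a neighbourhood $U\subseteq\{t>0\}$ of $z_0$ such that $\partial_t\phi'<H\phi'$ and $\phi'<1$ on $U$, while $\phi'<W$ off $U$. Hence $\max\{W,\phi'\}$ is a subsolution which is at most $1$ and vanishes at $t=0$. It exceeds $W$ at some point near $z_0$, contradicting Lemma~\ref{lem:perron}.
\end{proof}

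\begin{proof}[Proof of Lemma~\ref{lem:hyp}]
Let $\varphi\in C_b^\infty$. By (H1),
\[
|A^{\theta_\alpha(x)}\varphi(x)-A^{\theta_\alpha(x)}\varphi(x_0)|\le C|x-x_0|
\]
near $x_0$, uniformly in $\alpha$. The functions $x\mapsto A^{\theta_\alpha(x)}\varphi(x_0)$ are equicontinuous by assumption. This gives (H2).

Assume \eqref{eq:A1}. The Fourier estimate in the proof of \cite[Proposition 5.1]{kuhn} gives
\[
|A^\alpha\psi_n(x)|\le C\sup_{|\xi|\le1/(2n)}|q_\alpha(x,\xi)|.
\]
Moreover, $A^\alpha\psi_n(x)\le0$ for $|x|\ge2n$. So $H\psi_n\le\eps_n$ for a sequence $\eps_n\downarrow0$. For $|x|<n$ we have $\nu_\alpha(x,\{|y|>3n\})\le A^\alpha\psi_n(x)\le\eps_n$, which is (H3). By Lemma~\ref{lem:classical}, a subsolution $u\le1$ with $u(0,\cdot)\le0$ satisfies $u\le\psi_n+\eps_nt$. This is (M).

Finally, let the family be bounded, and let $u$ be a subsolution which violates (M). Choose $\delta>0$ with $a:=\sup(u-\delta t)>0$. For $0<\eps<a/2$ take $(t_0,x_0)$ with $u(t_0,x_0)-\delta t_0>a-\eps$. Then $u-\delta t+2\eps\chi(\cdot-x_0)$ attains its maximum at a point with $t>0$. Hence $\delta\le C\eps$, with $C$ independent of $\eps$. This is impossible for small $\eps$.
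\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We first check (H1)--(H3). By the Banach--Steinhaus theorem, the functionals $\varphi\mapsto A\varphi(x)$, $|x|\le r$, are equicontinuous on the smooth functions supported in $\overline{B_{r+2}}$. Testing with the translates by $x$ of $h_i$, $|h|^2$ and $\chi$, we get (H1). For $|x|\le r<n$, the continuous functions $A\psi_n(x)=\int\psi_n(x+y)\,\nu(x,dy)$ decrease to $0$ as $n\to\infty$. Dini's theorem gives (H3). For $\varphi\in C_b^\infty$ it follows that $A((1-\psi_n)\varphi)\to A\varphi$ locally uniformly, which is (H2).

Assume that the comparison principle holds. By Theorem~\ref{thm:main} and Corollary~\ref{cor:iff}, the martingale problem has solutions, and $S_tf=\oT_tf$ for $f\in C_b(\R^d)$. So any two solutions with the same starting point have the same one-dimensional distributions. The usual conditioning argument gives uniqueness, cf.\ \cite[Theorem 4.4.2]{ek}.

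Conversely, assume that the martingale problem is well-posed, with solutions $\PP^x$. The set $\{\PP^x;x\in\R^d\}$ is described by countably many Borel conditions, so $x\mapsto\PP^x$ is Borel by Kuratowski's theorem. Hence \emph{local uniqueness} holds: a law which solves the martingale problem up to $\tau_n$, or up to a fixed time, agrees with $\PP^x$ up to that time \cite[Theorem III.2.40]{js}.

Let $u\le1$ be a subsolution with $u(0,\cdot)\le0$, and let $t>0$ and $n>|x|$. The truncated family is bounded, so it satisfies (M). We apply Proposition~\ref{prop:opt} to $H_n$ and to $u_n$ from \eqref{eq:un} with $c=1$. This gives a law $\PP$ which solves the martingale problem for $A$ up to $\tau_n$ and satisfies
\[
u(t,x)\le\E_\PP u_n(0,X_t)\le\PP(\tau_n\le t)=\PP^x(\tau_n\le t)\xrightarrow{n\to\infty}0.
\]
Thus (M) holds. Since $\uT_tf(x)=\E^xf(X_t)=\oT_tf(x)$, Corollary~\ref{cor:iff} completes the proof.
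\end{proof}

In the last two proofs we may assume that $I$ is countable. Indeed, the comparison principle depends only on $H$. By (H2) and Lindel\"of's theorem, there is a countable subfamily with the same $H\varphi$ for all $\varphi$ in a countable $\|\cdot\|_{(2)}$-dense subset of $C_c^\infty$. By (H1) and (H3), this extends to all $\varphi\in C_b^\infty$.

\begin{proof}[Proof of Corollary~\ref{cor:girsanov}]
We use the change of measure which is classical for drift control \cite{benes}. We may assume that the countable family contains $A^0$ and is closed under rational convex combinations. Consider $\gamma_\alpha(x):=(\beta_\alpha(x),k_\alpha(x,\cdot)-1)$ as an element of the Hilbert space with squared norm
\[
\|(\beta,k-1)\|_x^2:=\beta\cdot Q_0(x)\beta+\int(k-1)^2\,d\nu_0(x,\cdot).
\]
The closure $\Gamma(x)$ of $\{\gamma_\alpha(x);\alpha\in I\}$ is convex and weakly compact. For $\gamma=(\beta,k-1)\in\Gamma(x)$, let $\theta^\gamma(x)$ be the triplet given by the formulas in the corollary. The map $\gamma\mapsto A^{\theta^\gamma(x)}\varphi(x)$ is affine and weakly continuous. Therefore $\widehat\Theta(x)\subseteq\{\theta^\gamma(x);\gamma\in\Gamma(x)\}$. It follows that each $\PP\in\oP_x$ has characteristics $\theta^{\gamma_s}(X_{s-})$ for a predictable process $\gamma_s=(\beta_s,k_s-1)\in\Gamma(X_{s-})$. To construct it, take predictable Radon--Nikodym densities and set $\gamma_s=0$ on the exceptional set.

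Let $\PP^0$ be the element of $\fP_x^0$. Denote by $X^c$ the continuous martingale part and by $\tilde\mu$ the compensated jump measure of $X$ under $\PP^0$. For a predictable $\gamma$ as above, let $Z^\gamma$ be the stochastic exponential of
\[
L^\gamma:=\int_0^\cdot\beta_s\cdot dX^c_s+(k-1)*\tilde\mu .
\]
Since $d\langle L^\gamma\rangle_s=\|\gamma_s\|^2_{X_{s-}}ds\le C\,ds$ and $k\geq 1/C$, it is a positive square-integrable martingale. By Girsanov's theorem \cite[Theorem III.3.24]{js}, $X$ has the characteristics $\theta^{\gamma_s}(X_{s-})$ on $[0,t]$ under $Z_t^\gamma\PP^0$.

Conversely, let $\PP$ have these characteristics. The transformation of $\PP$ with parameters $(-\beta,1/k)$ obeys the same type of bounds, and it produces the characteristics $\theta_0(X_{s-})$. By local uniqueness the transformed law is $\PP^0$ on $[0,t]$, and the density is $1/Z^\gamma_t$. Hence $\PP=Z_t^\gamma\PP^0$ on $[0,t]$. In particular, the martingale problem for each $A^\alpha$ is well-posed.

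Fix $\PP\in\oP_x$ with its process $\gamma$, and fix $f\in C_b(\R^d)$. The first index $\alpha$ with $\|\gamma_\alpha(X_{s-})-\gamma_s\|_{X_{s-}}\le1/n$ is a predictable $I$-valued process. On $[0,t]$ we approximate it in $ds\times d\PP^0$-measure by elementary processes. These take finitely many values, and on each interval $(t_i,t_{i+1}]$ of a deterministic partition they are constant and $\mathcal F_{t_i}$-measurable. We obtain elementary processes $\alpha^n$ such that $\gamma^n_s:=\gamma_{\alpha^n_s}(X_{s-})$ satisfies
\[
\E_{\PP^0}\int_0^t\|\gamma_s^n-\gamma_s\|_{X_{s-}}^2\,ds\to0.
\]
By It\^o's isometry, dominated convergence and Gronwall's lemma, $Z_t^{\gamma^n}\to Z_t^\gamma$ in $L^2(\PP^0)$.

Under $Z_t^{\gamma^n}\PP^0$ and given $\mathcal F_{t_i}$, the process solves on $[t_i,t_{i+1}]$ the well-posed martingale problem for a single $A^\alpha$. So the conditional expectation of $g(X_{t_{i+1}})$ is at most $J_{t_{i+1}-t_i}g(X_{t_i})$ for bounded lsc $g$. Backward induction gives $\E_{\PP^0}(Z_t^{\gamma^n}f(X_t))\le\uT_tf(x)$. Letting $n\to\infty$ we get $\E_\PP f(X_t)\le\uT_tf(x)$. Hence $\oT_tf=\uT_tf$.
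\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
We construct smooth approximate solutions and correct the error by a barrier. The first part is a perturbation argument of a known kind, cf.\ \cite{stroock,mp}.

Fix $f\in C_b(\R^d)$, a point $(t_0,x_0)$, $T>t_0$ and $\eps>0$, and put $c:=\|f\|_\infty$. By \eqref{eq:khas} there is $\psi\in\cS(0,1)$ with $\psi\geq0$ and $\psi(t_0,x_0)<\eps$. Choose $R$ such that $\psi(t,x)>1$ for $|x|\ge R$. Let $D:=B_{R+3}$ and $p>d+1$. Given $\delta>0$, choose $f_1\in C_c^\infty(B_{R+1})$ with $|f_1|\le c$ and $|f_1-f|\le\delta$ on $B_R$.

\textbf{Step 1: Removing the small jumps.} For $0<\rho<1$ let $A^{\alpha,\rho}$ be the operator with triplet $(\kappa_Rb_\alpha,Q_\alpha,\tilde\nu_\alpha)$, where $\tilde\nu_\alpha:=\kappa_R1_{\{|y|>\rho\}}\nu_\alpha$. The masses $c_\alpha(x):=\tilde\nu_\alpha(x,\R^d)$ are bounded by some $\Lambda=\Lambda(\rho)$.

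Let $w$ be continuous on $[0,T+1]\times\R^d$, with $|w|\le c$ and $w=0$ off $D$. By Theorem~\ref{thm:dkl} there is a unique $\tilde w\in W_p^{1,2}((0,T+1)\times D)$, equal to $f_1$ on the parabolic boundary, such that
\[
\partial_t\tilde w=\sup_\alpha\Big(\frac12\tr(Q_\alpha\nabla^2\tilde w)+\Big(\kappa_Rb_\alpha-\int h\,d\tilde\nu_\alpha\Big)\cdot\nabla\tilde w-c_\alpha\tilde w+\int w(t,x+y)\,\tilde\nu_\alpha(x,dy)\Big).
\]
We extend $\tilde w$ by $0$ off $D$. The maximum principle for $W^{1,2}_p$-functions gives $|\tilde w|\le c$. For two inputs $w$ and $w'$ it gives
\[
\|(\tilde w-\tilde w')(t,\cdot)\|_\infty\le\Lambda\int_0^t\|(w-w')(s,\cdot)\|_\infty\,ds.
\]
So the map $w\mapsto\tilde w$ has a fixed point $w^\rho$. It satisfies $|w^\rho|\le c$ and $\partial_tw^\rho=\sup_\alpha A^{\alpha,\rho}w^\rho$ a.e.\ in $(0,T+1)\times D$.

\textbf{Step 2: A uniform estimate.} Put
\[
\cN w(x):=\sup_{0<|y|\le1}\frac{|w(x+y)-w(x)-y\cdot\nabla w(x)|}{|y|^2}.
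\]
Let $d<q<p$. By Morrey's inequality for $\nabla w$, the function $(\cN w)^q$ is bounded on $B_{R+1}$ by a multiple of the Hardy--Littlewood maximal function of $1_{B_{R+2}}|\nabla^2w|^q$. Hence
\begin{equation}\label{eq:N}
\|\cN w\|_{L^p(B_{R+1})}\le C\|\nabla^2w\|_{L^p(B_{R+2})}.
\end{equation}
Let $\omega(r)$ be the supremum of $\int_{|y|\le r}|y|^2\,\nu_\alpha(x,dy)$ over $\alpha\in I$ and $x\in B_{R+1}$. For every $r\le1$,
\[
\sup_\alpha\Big|A^{\alpha,\rho}w^\rho-\frac12\tr(Q_\alpha\nabla^2w^\rho)\Big|\le1_{B_{R+1}}\Big(\omega(r)\,\cN w^\rho+C_r\big(c+|\nabla w^\rho|\big)\Big),
\]
where $C_r$ does not depend on $\rho$. We apply the estimate of Theorem~\ref{thm:dkl}, treating all these lower order terms as source terms. For small $r$, the term with $\cN w^\rho$ can be absorbed by \eqref{eq:N}. The gradient term can be absorbed by interpolation. Thus $w^\rho$ is bounded in $W_p^{1,2}$, uniformly in $\rho$.

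\textbf{Step 3: Smoothing.} On $(0,T+1)\times B_R$ we have $|\partial_tw^\rho-Hw^\rho|\le\omega(\rho)\,\cN w^\rho$. By Step 2 this tends to $0$ in $L^p$ as $\rho\to0$. By \eqref{eq:N}, the expression $\partial_tw-Hw\in L^p((0,T)\times B_R)$ depends continuously on $w$ with respect to the sum of the norm of $W^{1,2}_p((0,T)\times B_{R+2})$ and the uniform norm. The function $w^\rho$ is uniformly continuous. Mollifying it for small $\rho$, forward in time, we find $w\in C_b^\infty([0,T]\times\R^d)$ with
\[
|w|\le c,\qquad|w(0,\cdot)-f|\le2\delta\ \text{ on }B_R,\qquad\|\partial_tw-Hw\|_{L^{d+1}((0,T)\times B_R)}\le\delta.
\]
As $\partial_tw-Hw$ is continuous, there is a non-negative $g\in C_c^\infty(\R^{1+d})$ with $\|g\|_{L^{d+1}}\le2\delta$ and $|\partial_tw-Hw|\le g$ on $[0,T]\times B_R$.

\textbf{Step 4: The barrier.} Let $\eta$ be the function from Lemma~\ref{lem:krylov} for $g$. Taking $\lambda=0$ there, we see that $\nabla^2\eta\le\|\eta\|_\infty\,\mathrm{id}$. Together with $|\nabla\eta|\le\eta$, this bounds the drift and jump parts of $A^\alpha\eta$ from above by $C\|\eta\|_\infty$ on $B_R$. Taking $\lambda=1$ and $a=Q_\alpha(x)/2$, we get
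\[
\partial_t\eta-H\eta\ge c_0g-C_1\|\eta\|_\infty\qquad\text{on }[0,T]\times B_R,
\]
with constants $c_0,C_1>0$ which do not depend on $\delta$. Set
\[
\beta:=c_0^{-1}\big(\eta+C_1t\|\eta\|_\infty\big)+2c\psi+2\delta.
\]
Then $\partial_t\beta-H\beta\ge g$ on $[0,T]\times B_R$. Since $H$ is sublinear, $w+\beta$ is a classical supersolution and $w-\beta$ is a classical subsolution on this set. For $t=0$ and for $|x|\ge R$ we have $w-\beta\le\uu\le\ou\le w+\beta$. By Lemma~\ref{lem:classical} these inequalities hold on $[0,T)\times\R^d$. Therefore
\[
(\ou-\uu)(t_0,x_0)\le2\beta(t_0,x_0)\le4c\eps+C\delta,
\]
where $C$ does not depend on $\delta$. Letting first $\delta\to0$ and then $\eps\to0$, we get $\ou=\uu$.
\end{proof}

\appendix
\section{}

\begin{lem}\label{lem:char}
Assume \textup{(H1)--(H3)}. Let $\PP$ be a law with $\PP(X_0=x)=1$ such that $\varphi(X_s)-\int_0^sH\varphi(X_v)\,dv$ is a local supermartingale for all $\varphi\in C_c^\infty(\R^d)$. Then $\PP\in\oP_x$.
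\end{lem}

\begin{proof}
Each $\varphi(X)$ is a semimartingale. Before $\tau_r$, the coordinates of $X$ agree with processes of this form, so $X$ is a semimartingale. Its characteristics can be written as $\theta_s\,dV_s$, with a predictable increasing process $V$ and predictable triplets $\theta_s$ \cite[Proposition II.2.9]{js}. The predictable finite variation part of $\varphi(X)$ is $\int A^{\theta_s}\varphi(X_{s-})\,dV_s$ \cite[Theorem II.2.42]{js}. By the Doob--Meyer decomposition, almost surely
\[
A^{\theta_s}\varphi(X_{s-})\,dV_s\le H\varphi(X_{s-})\,ds
\]
for all $\varphi$ in a countable, symmetric, $\|\cdot\|_{(2)}$-dense subset of $C_c^\infty(\R^d)$. Let $dV_s=v_s\,ds+dV_s^\perp$ be the Lebesgue decomposition. For $dV^\perp$-almost all $s$ we get $A^{\theta_s}\varphi(X_{s-})=0$ for all $\varphi$, that is, $\theta_s=0$. So $X$ has the differential characteristics $v_s\theta_s$, and they belong to $\widehat\Theta(X_{s-})$ for almost all $s$.
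\end{proof}

The following two results are used only for Theorem~\ref{thm:elliptic}. In both we have reversed the direction of time. The first is a special case of \cite[Theorem 1.1]{dkl} and the remark on Bellman equations which follows it.

\begin{thm}[Dong, Krylov \& Li]\label{thm:dkl}
Let $D$ be a ball, $T>0$, $p>d+1$, and let $I$ be countable. Let the matrices $a_\alpha(x)$ be bounded, elliptic and equicontinuous near $\overline D$, uniformly in $\alpha$. Let $e_\alpha(x)\in\R^d$ and $c_\alpha(x)\ge0$ be Borel and uniformly bounded. Let $g_\alpha(t,x)$ be Borel with $\bar g:=\sup_\alpha|g_\alpha|\in L^p((0,T)\times D)$. For $f\in C_c^\infty(D)$, the equation
\[
\partial_tw=\sup_\alpha\big(\tr(a_\alpha\nabla^2w)+e_\alpha\cdot\nabla w-c_\alpha w+g_\alpha\big)
\]
has a unique solution $w\in W_p^{1,2}((0,T)\times D)$ which equals $f$ on the parabolic boundary. It satisfies $\|w\|_{W_p^{1,2}}\le C(\|\bar g\|_{L^p}+\|f\|_{(2)})$, where $C$ does not depend on $f$ and $(g_\alpha)$.
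\end{thm}

The second is Krylov's auxiliary function, see \cite[Section 2.2]{krylov} and \cite[Lemma 5.1]{xz}. The derivatives can be made bounded by enlarging $g$ slightly and mollifying.

\begin{lem}[Krylov]\label{lem:krylov}
Let $T>0$ and $0\le g\in C_c^\infty(\R^{1+d})$. There is $\eta\in C_b^\infty([0,T]\times\R^d)$ with $|\nabla\eta|\le\eta\le C(d,T)\|g\|_{L^{d+1}}$ such that
\[
-\lambda\,\partial_t\eta+\tr(a\nabla^2\eta)\le(\lambda+\tr a)\,\eta-(\lambda\det a)^{1/(d+1)}g
\]
for all $\lambda\ge0$ and all symmetric positive semidefinite matrices $a$.
\end{lem}

\end{document}
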